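\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Curve}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KC}{K_{\mathbb{C}}}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{R})}

\title{Constant energy families for arbitrary surface group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

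\begin{document}

\begin{abstract}
We classify the complex submanifolds of Teichm\"uller space on which the energy of equivariant harmonic maps is constant, for every non-elementary action of a surface group on a Hadamard manifold of negative Hermitian sectional curvature. They are exactly the families of branched hyperbolic structures with a fixed holonomy, which is determined by any one of the maps. This extends a theorem of To\v{s}i\'c on convex cocompact manifolds. It suffices that the curvature be non-positive, and negative at one point of one of the surfaces. We also treat weakly quarter-pinched targets. Two examples mark the limits of the result. The first gives a negative answer to Toledo's question in its infinitesimal form, to every finite order. The second is a constant energy family in a closed negatively curved manifold of non-positive Hermitian curvature that comes from no projective variety.
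\end{abstract}

\maketitle

\section{Introduction}
Let $\Pi$ be the fundamental group of a closed oriented surface $\Sigma_g$ of genus $g\geq2$, and let $\rho:\Pi\to\mathrm{Isom}(N)$ be an action on a Hadamard manifold $N$. For $X$ in Teichm\"uller space $\Teich_g$, let $\E_\rho(X)$ be the infimum of the energies of $\rho$-equivariant maps $\tilde X\to N$. When $\rho$ is induced by a map $\psi:\Sigma_g\to M$ to a manifold covered by $N$, we write $\E_\psi$. Toledo \cite{Toledo} proved that the energy is plurisubharmonic when the Hermitian sectional curvature is non-positive.

Moving the branch points of a holomorphic cover does not change the energy. Motivated by questions of Toledo \cite[Remark 3]{Toledo} and Gromov \cite[\S4.6]{Gromov}, To\v{s}i\'c \cite[Theorem 1]{Tosic} proved a converse. Suppose that $M$ is convex cocompact with negative Hermitian sectional curvature, that $\psi$ is not homotopic into a curve, and that $\E_\psi$ is constant on a connected complex submanifold $\cS\subset\Teich_g$. Then the harmonic maps parameterized by $\cS$ factor holomorphically through one closed Riemann surface.

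Indiscrete actions have further constant energy families, as noted in \cite{Tosic} with reference to Deroin--Tholozan \cite{DT}. For $\sigma:\Pi\to\PSL$, let $\Lambda_\sigma\subset\Teich_g$ be the set of $X$ that admit a non-constant $\sigma$-equivariant holomorphic map $\phi_X:\tilde X\to\HH$, that is, a branched hyperbolic structure with holonomy $\sigma$. When non-empty, $\Lambda_\sigma$ is a closed complex submanifold of dimension $2g-2-\mathrm{eu}(\sigma)$, where $\mathrm{eu}(\sigma)\geq1$ is the Euler number. Our main result says that these submanifolds account for all constant energy families, whether or not the action is discrete.

\begin{theorem}\label{thm:main}
Let $N$ be a Hadamard manifold with non-positive Hermitian sectional curvature, let $\rho:\Pi\to\mathrm{Isom}(N)$ be any homomorphism, and let $f:\tilde X_0\to N$ be a $\rho$-equivariant harmonic map, where $X_0\in\Teich_g$. Suppose that the image of $f$ does not lie in a geodesic, and that it contains a point where the Hermitian sectional curvature is negative. Then there exist $\sigma:\Pi\to\PSL$ with $X_0\in\Lambda_\sigma$, and a harmonic map $h:\HH\to N$ with $h\circ\sigma(\gamma)=\rho(\gamma)\circ h$ for all $\gamma\in\Pi$, such that the following hold.
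\begin{enumerate}
\item\label{it:factor} For every $X\in\Lambda_\sigma$, the unique $\rho$-equivariant harmonic map on $\tilde X$ is $h\circ\phi_X$.
\item\label{it:equiv} For a connected complex submanifold $\cS\subset\Teich_g$ through $X_0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\E_\rho$ is constant on $\cS$;
\item[(b)] $\E_\rho|_\cS$ is pluriharmonic near $X_0$;
\item[(c)] $\cS\subset\Lambda_\sigma$.
\end{enumerate}
\item\label{it:dich} Either $\sigma(\Pi)$ is a cocompact Fuchsian group, or $\sigma(\Pi)$ is dense and $h$ is a homothetic minimal immersion. If $\rho(\Pi)$ is discrete, the first case holds.
\end{enumerate}
\end{theorem}

In particular, there is a unique maximal constant energy family through $X_0$. It is smooth and closed, and has dimension at most $2g-3$.

Call $\rho$ \emph{non-elementary} if it fixes no point of $N\cup\partial_\infty N$ and preserves no geodesic. Equivariant harmonic maps then exist \cite{Labourie}, and their images lie in no geodesic. So when $N$ has negative Hermitian sectional curvature, Theorem \ref{thm:main} applies to every non-elementary action and every $X_0$. For manifold targets we obtain To\v{s}i\'c's conclusion without convex cocompactness, and with strict negativity at only one point.

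\begin{corollary}\label{cor:mfd}
Let $M$ be complete with non-positive Hermitian sectional curvature, and let $f:X_0\to M$ be a harmonic map in the class $\psi$ whose image is as in Theorem \ref{thm:main}. Let $\cS\ni X_0$ be a connected complex submanifold such that $\E_\psi|_\cS$ is pluriharmonic near $X_0$. Then there exist a closed Riemann surface $Y$, a harmonic map $Y\to M$, and mutually homotopic holomorphic maps $X\to Y$ for $X\in\cS$, such that the compositions $X\to Y\to M$ are the harmonic maps in the class $\psi$.
\end{corollary}

The alternative in Theorem \ref{thm:main}(\ref{it:dich}) is a local counterpart of the factorization theorems of Carlson--Toledo \cite{CT} and Corlette--Simpson \cite{CS}, whose domains are compact K\"ahler or quasiprojective. For symmetric targets, constant energy families have recently been studied as holomorphic isomonodromic deformations of Higgs bundles \cite{CTW,HSZ}.

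\subsection{Quarter-pinched targets}
Strict quarter-pinching implies negative Hermitian sectional curvature \cite{Hernandez,YZ}. The borderline case includes all rank one symmetric spaces of non-compact type. Here factorization can fail, as a pencil of curves in a ball quotient shows, but only for minimal surfaces.

\begin{theorem}\label{thm:pinched}
Let $N$ be a Hadamard manifold with $-4\kappa\leq K\leq-\kappa$ for a positive function $\kappa$, and let $\rho$ be non-elementary. If $\E_\rho$ is constant on a connected complex submanifold $\cS$, then either
\begin{enumerate}
\item $\cS\subset\Lambda_\sigma$ for a pair $(\sigma,h)$ satisfying (\ref{it:factor}) and (\ref{it:dich}) of Theorem \ref{thm:main}, or
\item all harmonic maps of the family are weakly conformal. If $N$ is a complex hyperbolic space, they are all holomorphic or all antiholomorphic.
\end{enumerate}
\end{theorem}

\subsection{Limits of the factorization}
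As originally phrased, Toledo's question is infinitesimal. It asks whether branched covers produce every direction in which the complex Hessian of the energy vanishes. Such directions are described analytically in \cite{Toledo,Tosic23}. The answer is no, and (b) cannot be replaced by a condition of fixed finite order at $X_0$, even for the simplest targets.

\begin{theorem}\label{thm:order}
For every $k$ there exist a closed hyperbolic surface $M$, a map $\psi:\Sigma_g\to M$ of degree one, and a holomorphic embedding $t\mapsto X_t$ of a disk in $\Teich_g$, such that
\[\E_\psi(X_t)=\E_\psi(X_0)+O(|t|^k).\]
For $k=3$ one can take $g=4$ and $M$ of genus $2$.
\end{theorem}

Note that a map of degree one factors through no branched cover of degree greater than one.

If strict negativity of the Hermitian curvature is dropped altogether, pencils in ball quotients suggest replacing $Y$ in Corollary \ref{cor:mfd} by a projective variety. This statement is false, even for closed manifolds of negative sectional curvature.

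\begin{theorem}\label{thm:counter}
There exist a closed Riemannian $4$-manifold $M$, a map $\psi:\Sigma_g\to M$ not homotopic into a curve, and an embedded holomorphic disk $\cS\subset\Teich_g$ on which $\E_\psi$ is constant, with the following properties.
\begin{enumerate}
\item The sectional curvature of $M$ is negative. The Hermitian sectional curvature is non-positive, and it is negative on a non-empty open set.
\item There is no continuous map $\theta:Z\to M$ from a projective variety $Z$ such that every $X\in\cS$ admits a holomorphic map $\phi:X\to Z$ with $\theta\circ\phi\simeq\psi$.
\end{enumerate}
\end{theorem}

Thus the point of negativity in Theorem \ref{thm:main} has to lie on the image of $f$. The metric in Theorem \ref{thm:counter} is smooth but not real analytic. We do not decide whether there are real analytic or quarter-pinched examples.

\subsection{Outline and organization}
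\subsubsection{Main results}
After the preliminaries of \S\ref{sec:prelim}, the proof of Theorem \ref{thm:main} has three ingredients.

\smallskip
\textbf{Ingredient 1. The foliation.} The harmonic maps of a constant energy family are constant along a holomorphic foliation of its total space. This is due to To\v{s}i\'c \cite[\S3]{Tosic} in the convex cocompact case. We give a direct proof in our setting in \S\ref{sec:fol}.

\smallskip
\textbf{Ingredient 2. The pair $(\sigma,h)$.} As in \cite{Tosic}, we use Sagman's quotient of a surface by the local symmetries of a harmonic map \cite{Sagman}. We apply it to $\tilde X$, since $X$ itself may have no useful quotient. The group $\Pi$ acts on the result, possibly with dense orbits. In \S\ref{sec:model} we show that this surface is hyperbolic, and uniformization gives $\sigma$ and $h$.

\smallskip
\textbf{Ingredient 3. Extension along leaves.} In \S\ref{sec:proof} we extend $\phi_X$ from one general fibre to the nearby fibres, as a first integral of the foliation. This replaces the comparison of genera of closed quotient surfaces in \cite[\S5]{Tosic}, which is not available for indiscrete actions.

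\subsubsection{Examples}
In \S\ref{sec:order} we prove Theorem \ref{thm:order}, using a cyclic symmetry to force a branch point. In \S\ref{sec:counter} we prove Theorem \ref{thm:counter}, by modifying a ball quotient near a totally real surface that a family of complex curves avoids.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We extend the metric and the curvature tensor of $N$ complex multilinearly, and set
\[|v|^2=\langle v,\bar v\rangle,\qquad \KC(v,w)=\langle R(v,w)\bar w,\bar v\rangle.\]
The Hermitian sectional curvature is non-positive if $\KC\leq0$. It is negative at a point if $\KC(v,w)<0$ for all linearly independent complex tangent vectors $v,w$ there. Real vectors give the sectional curvature $K$. Subscripts denote covariant derivatives, so that $F_{t\bar z}=\nabla_{\bar z}F_t=\nabla_tF_{\bar z}$.

Let $\Curve_g\to\Teich_g$ be the universal curve and $\tilde\Curve_g$ its universal cover. We write $\Curve_\cS$ and $\tilde\Curve_\cS$ for their restrictions to $\cS\subset\Teich_g$. Holomorphic coordinates $(z,t)$ on these spaces are always chosen so that the projection is $(z,t)\mapsto t$.

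\subsection{Harmonic maps}
For a harmonic map $f$ on a connected Riemann surface, $f_z\,dz$ is a holomorphic form with values in $f^*TN\otimes\C$. By \cite[Theorems 1 and 3]{Sampson78}, two harmonic maps that agree on an open set coincide, and $f$ has rank two on a dense open set unless its image lies in a geodesic.

\begin{definition}
An equivariant harmonic map $f:\tilde X\to N$ is \emph{non-degenerate} if it has rank two at some point $x$ such that $K<0$ at $f(x)$.
\end{definition}

An equivariant Jacobi field $V$ along $f$ is parallel and satisfies $\KC(V,f_z)=0$, by the second variation formula. If $f$ is non-degenerate, then $V(x)=0$, so $V=0$. Energy is convex along geodesic homotopies, so $f$ is then the unique equivariant harmonic map and its energy is $\E_\rho(X)$. By the implicit function theorem, as in \cite{EL}, $f$ extends over a neighbourhood of $X$ in $\Teich_g$ to a smooth equivariant map $F$ that is harmonic and non-degenerate on each fibre of $\tilde\Curve_g$. We call $F$ the \emph{combined map}.

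We normalize the Euler number by $2\pi\,\mathrm{eu}(\sigma)=\int_X\phi^*d\mathrm{area}_\HH$, for any smooth $\sigma$-equivariant $\phi$. We use one result from \cite{Tosic}.

\begin{proposition}[{\cite[Proposition 4.1, Lemma 4.3 and \S4.4]{Tosic}}]\label{prop:lambda}
If $\mathrm{eu}(\sigma)>0$, then $\Lambda_\sigma$ is a closed complex submanifold of $\Teich_g$, all of whose components have dimension $2g-2-\mathrm{eu}(\sigma)$.
\end{proposition}

\section{The foliation of the combined map}\label{sec:fol}
\subsection{The Laplacian of the energy}
The following form of Toledo's computation \cite{Toledo} comes from integrating the Siu--Sampson identity \cite{Siu,Sampson86} along the fibres.

\begin{lemma}\label{lm:laplace}
Over a holomorphic disk $t\mapsto X_t$ on which $F$ is defined,
\[\partial_t\partial_{\bar t}\,\E_\rho(X_t)=2\int_{X_t}\big(|F_{t\bar z}|^2-\KC(F_t,F_z)\big)\,i\,dz\wedge d\bar z.\]
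\end{lemma}
\begin{proof}
The energy is the fibre integral of the $(1,1)$-form $\omega$ with coefficients $i\omega_{a\bar b}=i\langle F_a,F_{\bar b}\rangle$, where $a,b\in\{z,t\}$. Set
\[T_{\bar b}=\partial_t\omega_{z\bar b}-\partial_z\omega_{t\bar b}=\langle F_z,F_{t\bar b}\rangle-\langle F_t,F_{z\bar b}\rangle.\]
The coefficient of $i\,dz\wedge d\bar z\wedge i\,dt\wedge d\bar t$ in $i\partial\bar\partial\omega$ is
\[\partial_{\bar t}T_{\bar z}-\partial_{\bar z}T_{\bar t}=2|F_{t\bar z}|^2-2\langle F_{z\bar z},F_{t\bar t}\rangle-2\langle R(F_{\bar t},F_{\bar z})F_z,F_t\rangle.\]
Now $F_{z\bar z}=0$, and fibre integration commutes with $\partial\bar\partial$.
\end{proof}

\subsection{Constructing the foliation}
\begin{lemma}\label{lm:fol}
Let $\cU\subset\Teich_g$ be a complex submanifold of positive dimension over which $F$ is defined. Suppose that over every holomorphic disk in $\cU$,
\begin{equation}\label{eq:star}
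F_{t\bar z}=0\quad\text{and}\quad F_t\wedge F_z=0.
\end{equation}
Then for some $X\in\cU$, a neighbourhood of $\tilde X$ in $\tilde\Curve_\cU$ carries a $\Pi$-invariant non-singular holomorphic foliation of codimension one, along whose leaves $F$ is constant.
\end{lemma}
\begin{proof}
Consider the dense open set where $F$ has rank two along the fibres. Over any disk we have $F_t=\alpha F_z$ on this set. Since $F_{z\bar t}=\overline{F_{t\bar z}}=0$, we get $F_{t\bar t}=\alpha_{\bar t}F_z$. The left side is real, and $F_z$ is not a multiple of a real vector, so $F_{t\bar t}=0$. By polarization and continuity, $F$ is pluriharmonic on $\tilde\Curve_\cU$.

In coordinates $(z,t_1,\dots,t_d)$, any two of $F_z,F_{t_1},\dots,F_{t_d}$ are linearly dependent, again by continuity. So the curvature of $F^*TN\otimes\C$ has no $(0,2)$-part, and this bundle is holomorphic by the Koszul--Malgrange theorem. The sections $F_z$ and $F_{t_j}$ are holomorphic. Hence $F_{t_j}=\alpha_jF_z$ with $\alpha_j$ meromorphic, and
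\[\partial F=F_z\,\vartheta,\qquad \vartheta=dz+\sum_j\alpha_j\,dt_j.\]
On the dense set above, $\ker\vartheta=\ker dF$, so $\vartheta$ is integrable. After clearing denominators and common factors locally, we obtain a holomorphic foliation of $\Curve_\cU$ whose singular set has codimension at least two. The map $F$ is constant along the leaves of its lift. The singular set has dimension at most $d-1$, so it misses some fibre $X$.
\end{proof}

\section{The hyperbolic structure of a harmonic map}\label{sec:model}
\subsection{The quotient by local symmetries}
A \emph{symmetry} of a map $f$ on a Riemann surface is a biholomorphism $\eta$ between connected open subsets with $f\circ\eta=f$. The next lemma is Sagman's theorem \cite{Sagman}, which for minimal surfaces goes back to Gulliver--Osserman--Royden \cite{GOR}. We need the quotient to be canonical, so we include a proof.

\begin{lemma}\label{lm:quotient}
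Let $U$ be a connected Riemann surface, and let $f:U\to N$ be harmonic with image in no geodesic. Then $f=h_W\circ w$, where $w:U\to W$ is a holomorphic surjection onto a Riemann surface, and $h_W:W\to N$ is a harmonic map whose only symmetries are identity maps. In any such factorization, $\{(x,y):w(x)=w(y)\}$ is the closure $\mathcal R$ of the union of the graphs of the symmetries of $f$. In particular, the factorization is unique up to isomorphism.
\end{lemma}
\begin{proof}
Let $q=\langle f_z,f_z\rangle dz^2$ be the Hopf differential. Let $P$ be the zero set of $q$ if $q\not\equiv0$, and the zero set of $df$ otherwise. It is discrete. Set $U^\circ=U\setminus P$.

\textbf{Step 1. Near $(x,y)\in\mathcal R\cap(U^\circ\times U^\circ)$, the set $\mathcal R$ is a finite union of graphs of symmetries.}
Suppose that $q\not\equiv0$. Take coordinates centred at $x$ and $y$, on disks of radius $3r$, in which $q=d\zeta^2$. Symmetries preserve $q$. So near a point of its graph in the bidisk of radius $r$, a symmetry has the form $\zeta\mapsto\pm\zeta+c$ with $|c|<2r$. By unique continuation, this formula defines a symmetry on all of $\{|\zeta|<r\}$. If infinitely many $c_n$ occurred with the same sign, they would accumulate at some $c$, which also defines a symmetry. Choose $\zeta$ where $f$ has rank two. Then $f$ is an immersion at $\pm\zeta+c$, but takes the same value at all the points $\pm\zeta+c_n$. This is impossible.

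Suppose that $q\equiv0$. Then $f$ is a minimal immersion near $x$ and $y$, with the same value and tangent plane at both points. Small disks $D_x,D_y$ are therefore mapped to graphs over a common disk in this plane. These graphs share an open piece. They solve the minimal surface system, so they coincide by Aronszajn's unique continuation theorem (see \cite[Lemma 2.10]{GOR}). Thus $(f|_{D_y})^{-1}\circ f|_{D_x}$ is conformal. It agrees with a symmetry on an open set, so it is holomorphic, and its graph is $\mathcal R\cap(D_x\times D_y)$.

\textbf{Step 2. $\mathcal R$ is an analytic equivalence relation.}
Let $A=(P\times U)\cup(U\times P)$. By the Remmert--Stein theorem \cite{RS}, the points at which the closure of an analytic curve in $(U\times U)\setminus A$ fails to be analytic form a union of irreducible components of $A$. Each component of $A$ contains a pair with $f(x)\neq f(y)$, which lies outside $\mathcal R$. So $\mathcal R$ is an analytic curve with no horizontal or vertical component, and both projections $\mathcal R\to U$ are open.

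Given $(x,y),(y,y')\in\mathcal R$, openness lets us approximate $(x,y,y')$ by triples of points of $U^\circ$ with the same property. Composing symmetries and passing to the limit gives $(x,y')\in\mathcal R$. So $\mathcal R$ is a closed equivalence relation with open quotient map $w$, and $W=U/\mathcal R$ is Hausdorff.

\textbf{Step 3. Charts on $W$.}
Take a coordinate centred at $x\in U$. Near $(x,x)$, the curve $\mathcal R$ is defined by a reduced Weierstrass polynomial $Q(z,z')=z'^{\,d}+\dots+u(z)$. Since $\mathcal R$ is symmetric, $u(z)=Q(z,0)$ vanishes to order exactly $d$. For small $z\neq0$, the number $\pm u(z)$ is the product of the $d$ distinct points near $0$ that are equivalent to $z$. So $u$ takes the same value at these $d$ points, and the equivalence classes near $x$ are exactly the fibres of $u$.

The functions $u$ descend to charts on $W$. The transition maps are continuous, and by Step 1 they are holomorphic off discrete sets, so they are holomorphic. In each chart, the induced map $h_W$ is continuous, has finite energy, and is harmonic away from the origin. Hence it is harmonic \cite[Theorem 3.6]{SU}.

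\textbf{Step 4. Uniqueness.}
Near a general point, a symmetry of $h_W$ lifts to a symmetry of $f$, so it is the identity. Now let $f=h'\circ w'$ be any factorization as in the statement. Near a general point, a symmetry $\eta$ of $f$ descends to a symmetry of $h'$, so $w'\circ\eta=w'$. Conversely, near a general point, the curve $\{w'(x)=w'(y)\}$ is the graph of a symmetry of $f$. Hence this curve is $\mathcal R$.
\end{proof}

\subsection{Uniformizing the quotient}
\begin{proposition}\label{prop:model}
To each non-degenerate equivariant harmonic map $f:\tilde X_0\to N$ one can associate a pair $(\sigma,h)$, defined up to automorphisms of $\HH$, such that $X_0\in\Lambda_\sigma$, $h\circ\sigma(\gamma)=\rho(\gamma)\circ h$, and conclusions (\ref{it:factor}) and (\ref{it:dich}) of Theorem \ref{thm:main} hold. Moreover, $\E_\rho$ is constant on $\Lambda_\sigma$, and for every $X\in\Lambda_\sigma$ the map $h\circ\phi_X$ is non-degenerate with the same associated pair.
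\end{proposition}
\begin{proof}
Apply Lemma \ref{lm:quotient} to $f$. The relation $\mathcal R$ is $\Pi$-invariant, so $\Pi$ acts on $W$ by biholomorphisms and $w$ is equivariant. Let $\varpi:\tilde W\to W$ be the universal cover, let $\phi:\tilde X_0\to\tilde W$ be a lift of $w$, and set $h=h_W\circ\varpi$. The action of $\gamma$ on $W$ has a unique lift $\sigma(\gamma)$ with $\phi\circ\gamma=\sigma(\gamma)\circ\phi$. Then $\sigma$ is a homomorphism, $f=h\circ\phi$, and $h\circ\sigma(\gamma)=\rho(\gamma)\circ h$.

\textbf{Step 1. $\tilde W$ is the hyperbolic plane.}
In a coordinate $\zeta$, the function $\lambda=|h_\zeta|^2$ satisfies
\[\lambda_{\zeta\bar\zeta}=|\nabla_\zeta h_\zeta|^2-\KC(h_\zeta,h_{\bar\zeta})\geq0.\]
By non-degeneracy, the inequality is strict on a non-empty open subset of $\phi(\tilde X_0)$. If $\tilde W=\C\cup\{\infty\}$, then $\lambda$ tends to $0$ at infinity and hence vanishes, which is absurd.

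If $\tilde W=\C$, write $\sigma(\gamma)\zeta=a\zeta+b$, so that $\lambda(\zeta)=|a|^2\lambda(a\zeta+b)$. If $|a|<1$ for some $\gamma$, iterating this identity gives $\lambda=0$. So $|a|=1$ for all $\gamma$. Then $\lambda\circ\phi$ descends to a subharmonic function on the closed surface $X_0$. It is therefore constant, which contradicts the strict inequality. Thus $\tilde W=\HH$ and $X_0\in\Lambda_\sigma$.

\textbf{Step 2. The image of $\sigma$.}
Since $\phi$ is holomorphic and non-constant, $\mathrm{eu}(\sigma)>0$. An elementary subgroup of $\PSL$ preserves a primitive of the area form, so $\sigma(\Pi)$ is non-elementary by Stokes' theorem. It is therefore discrete or dense.

If it is discrete, then $\HH/\sigma(\Pi)$ receives a non-constant holomorphic map from $X_0$, so it is compact. If it is dense, then the pullback of the metric by $h$ is $\PSL$-invariant, so it is a positive multiple of the hyperbolic metric. As $h$ is harmonic, it is a homothetic minimal immersion. In this case $\rho(\Pi)h(o)=h(\sigma(\Pi)o)$ is a non-discrete orbit for any $o\in\HH$, so $\rho(\Pi)$ is not discrete.

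\textbf{Step 3. The other points of $\Lambda_\sigma$.}
Let $X\in\Lambda_\sigma$. The image of $\phi_X$ is open and $\sigma(\Pi)$-invariant, and in the discrete case it projects onto $\HH/\sigma(\Pi)$. So $\phi_X$ is surjective in both cases. Hence the harmonic map $h\circ\phi_X$ is non-degenerate, and therefore unique. The factorization $h_W\circ(\varpi\circ\phi_X)$ is the one of Lemma \ref{lm:quotient}, so the associated pair is again $(\sigma,h)$.

Finally, $\E_\rho(X)$ is the integral over $X$ of the pullback by $\phi_X$ of the $\sigma(\Pi)$-invariant closed form $\lambda\,i\,d\zeta\wedge d\bar\zeta$. Any two $\sigma$-equivariant maps are equivariantly homotopic, so this integral does not depend on $X$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:pinched}}\label{sec:proof}
\subsection{Extension along the leaves}
\begin{proposition}\label{prop:extend}
Let $\cS\subset\Teich_g$ be a connected complex submanifold. Suppose that $F$ is defined and satisfies \eqref{eq:star} over a non-empty open subset $\cU\subset\cS$. Then every $X\in\cS$ carries a non-degenerate harmonic map. All these maps have the same associated pair $(\sigma,h)$, and $\cS\subset\Lambda_\sigma$.
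\end{proposition}
\begin{proof}
We may assume that $\dim\cS>0$. Choose $X$ as in Lemma \ref{lm:fol}, and let $(\sigma,h)$ be associated with $f=F|_{\tilde X}$.

Near $x\in\tilde X$, the foliation is given by a holomorphic submersion $u$ to $\C$ with $u(x)=0$, and $F$ is a function of $u$. Since $f$ is nowhere locally constant, $u|_{\tilde X}=\zeta^m$ for some local coordinate $\zeta$ and some $m\geq1$. The rotation $\zeta\mapsto e^{2\pi i/m}\zeta$ is then a symmetry of $f$. By Lemma \ref{lm:quotient} it preserves $w$, and hence also its lift $\phi_X$. Thus $\phi_X=v\circ u|_{\tilde X}$ near $x$, for a holomorphic germ $v$.

The germ $v\circ u$ at $x\in\tilde\Curve_\cU$ extends $\phi_X$ and is constant along the leaves. It is the only holomorphic germ with these properties, because the leaves cross $\tilde X$ transversely at a general point. So these germs fit together equivariantly along $\tilde X$. As $X$ is compact, they define a $\sigma$-equivariant holomorphic map $\tilde\Curve_{\cU'}\to\HH$ for a neighbourhood $\cU'$ of $X$ in $\cS$. After shrinking $\cU'$, this map is non-constant on each fibre, so $\cU'\subset\Lambda_\sigma$.

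By Proposition \ref{prop:lambda}, $\cS\cap\Lambda_\sigma$ is a closed analytic subset of $\cS$. It has non-empty interior, so it equals $\cS$. The remaining assertions follow from Proposition \ref{prop:model}.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:main}}
The map $f$ has rank two on a dense set, and its image meets the open set where $\KC$ is negative. So $f$ is non-degenerate. Proposition \ref{prop:model} gives $(\sigma,h)$, conclusions (\ref{it:factor}) and (\ref{it:dich}), and the implication (c)$\Rightarrow$(a). Clearly (a)$\Rightarrow$(b).

Assume (b). Let $\cU$ be a neighbourhood of $X_0$ in $\cS$ on which the energy is pluriharmonic, $F$ is defined, and the image of every fibre meets the set where $\KC$ is negative. Over any disk in $\cU$, Lemma \ref{lm:laplace} gives $F_{t\bar z}=0$ and $\KC(F_t,F_z)=0$. By the first equation, $(F_t\wedge F_z)\,dz$ is holomorphic along each fibre. By the second, it vanishes on a non-empty open subset of each fibre. Hence \eqref{eq:star} holds, and Proposition \ref{prop:extend} gives (c). \qed

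\begin{proof}[Proof of Corollary \ref{cor:mfd}]
Apply Theorem \ref{thm:main} to the universal cover of $M$. The action is discrete, so $Y=\HH/\sigma(\Pi)$ is a closed Riemann surface. The map $h$ descends to a map $Y\to M$, which is harmonic at the images of elliptic points by \cite[Theorem 3.6]{SU}. The maps $\phi_X$ and the equivariant homotopies between them descend as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pinched}}
We first recall a computation from \cite{Hernandez,YZ}. On a complex tangent $2$-plane, diagonalize the bilinear form with respect to the Hermitian one. This gives a basis $v=e_1+iae_2$, $w=e_3+ibe_4$ with $a,b\in[0,1]$, in which the $e_j$ that occur are orthonormal. Berger's inequality $|R_{1234}|\leq\frac23(K_{\max}-K_{\min})\leq2\kappa$ yields
\begin{align*}
\KC(v,w)&\leq K_{13}+b^2K_{14}+a^2K_{23}+a^2b^2K_{24}+2ab|R_{1234}|\\
&\leq-\kappa\big((1-ab)^2+(a-b)^2\big).
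\end{align*}
So $\KC\leq0$, and equality forces $a=b=1$, which means that $\langle\cdot,\cdot\rangle$ vanishes on the plane.

Since $\rho$ is non-elementary and $K<0$, the map $F$ is defined over all of $\Teich_g$. Over any disk in $\cS$, Lemma \ref{lm:laplace} gives $F_{t\bar z}=0$ and $\KC(F_t,F_z)=0$. Let $\cS'$ be the set of $X\in\cS$ such that $F_t\wedge F_z\neq0$ somewhere on $\tilde X$, for some disk through $X$. If $\cS'$ is not dense, Propositions \ref{prop:extend} and \ref{prop:model} give the first alternative.

Suppose that $\cS'$ is dense. For $X\in\cS'$, the Hopf differential vanishes on an open subset of $X$, and hence on $X$. By continuity it vanishes for all $X\in\cS$.

In complex hyperbolic space, a plane with $\KC=0$ lies in $T^{1,0}N$ or in $T^{0,1}N$, by the strong negativity of the curvature \cite{Siu}. Both components of $F_z$ are holomorphic along the fibres. So for $X\in\cS'$, the map $f=F|_{\tilde X}$ is holomorphic or antiholomorphic. Equivalently, $\E_\rho(X)=\pm\int_Xf^*\Omega$, where $\Omega$ is the K\"ahler form. Both sides are constant on $\cS$, so the same equality holds for every member of the family. \qed

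\section{Constancy to finite order}\label{sec:order}
In this section we prove Theorem \ref{thm:order}. Fix an odd integer $n\geq\max(5,k+2)$.

\subsection{A branch point forced by symmetry}
Take cocompact Fuchsian groups
\[\Gamma'=\langle c_1,\dots,c_4\mid c_i^n,\ c_1c_2c_3c_4\rangle,\qquad \Gamma=\langle a,b,c\mid a^n,\ b^n,\ c^n,\ abc\rangle,\]
whose generators are rotations by $2\pi/n$. Define $\rho:\Gamma'\to\Gamma$ by sending $c_1,c_2,c_3,c_4$ to $a,b,c^2,c^{-1}$. On the quotient spheres, $\rho$ is realized by the degree one map that collapses an arc joining the last two cone points.

Define $\nu:\Gamma\to\Z/n$ by $\nu(a)=\nu(b)=1$ and $\nu(c)=-2$. Since $n$ is odd, $\ker\nu$ and $\ker(\nu\circ\rho)$ are torsion-free of index $n$. So
\[X_0=\HH/\ker(\nu\circ\rho)\quad\text{and}\quad M=\HH/\ker\nu\]
are closed surfaces, of genus $n-1$ and $(n-1)/2$ respectively. The homomorphism $\rho$ induces a map $\psi:X_0\to M$ of degree one.

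By uniqueness, the lift $f$ of the harmonic map in this class is equivariant under all of $\Gamma'$. Use disk models centred at the fixed points of $c_3$ and $c$. With $\xi=e^{2\pi i/n}$, we then have
\[f(\xi z)=\xi^2f(z),\qquad f_{\bar z}(\xi z)=\xi^3f_{\bar z}(z).\]
By the harmonic map equation, $f_{\bar z}$ is locally the product of a nowhere vanishing smooth function and an antiholomorphic function. Its order of vanishing at $0$, if finite, is therefore congruent to $-3$ modulo $n$, and so it is at least $n-3$. Hence the Taylor polynomial of $f$ of degree $n-3$ is holomorphic, and equivariance gives
\begin{equation}\label{eq:taylor}
f(z)=Az^2+e(z),\qquad |e|+|z|\,|de|=O(|z|^{n-2}),
\end{equation}
for some $A\in\C$.

\subsection{Moving the branch point}
Fix a small $r>0$. For small $t$, form $X_t$ by removing $\{|z|\leq r/2\}$ from $X_0$ and gluing in the disk $\{y:|y^2+t|<r^2\}$ by $z=y\sqrt{1+t/y^2}$. This is a holomorphic family. At $t=0$, its Kodaira--Spencer class is represented by the cocycle $(2z)^{-1}\partial_z$. This class pairs non-trivially with any holomorphic quadratic differential that does not vanish at $z=0$. Such differentials exist, so $t\mapsto X_t$ embeds a small disk in $\Teich_g$.

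The function $z$ remains a holomorphic coordinate on the annulus $|t|<|y^2+t|<r^2$. Let $\chi$ be a smooth function equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Define $f_t:X_t\to M$ to be $f$ outside the new disk, and
\[f_t=A(y^2+t)+\chi\big(|z|/|t|^{1/2}\big)\,e(z)\]
inside it. This map is in the class $\psi$. It is holomorphic where $|y^2+t|\leq4|t|$, and it equals $f$ where $|y^2+t|\geq9|t|$. By \eqref{eq:taylor}, the integral of $|\bar\partial f_t|^2$ over the remaining annulus is $O(|t|^{n-2})$. The energy is twice the $\bar\partial$-energy plus a homotopy invariant, so
\[\E_\psi(X_t)-\E_\psi(X_0)\leq C|t|^{n-2}.\]

The left side is smooth and subharmonic by Lemma \ref{lm:laplace}. Suppose that the lowest non-zero homogeneous term $P$ of its Taylor series had degree less than $n-2$. Then $P$ would be subharmonic with $P\leq0=P(0)$, contrary to the maximum principle. This proves Theorem \ref{thm:order}. \qed

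\section{A family that comes from no projective variety}\label{sec:counter}
We now prove Theorem \ref{thm:counter}. The manifold $M$ is a branched cover in the manner of Gromov--Thurston \cite{GT}. The idea that a finite cover of a neighbourhood of a complex curve may fail to extend to a compact complex surface comes from Rossi's example \cite{Rossi}.

\subsection{The branch locus}
We start from one of the Hirzebruch ball quotients studied by Bauer--Catanese \cite{BC}. Like Stover--Toledo \cite{ST}, who treat complex branch loci, we pass to a finite cover to make the class of the branch locus divisible.

\begin{lemma}\label{lm:locus}
There exist a closed complex hyperbolic surface $B$, a non-empty closed embedded totally real totally geodesic surface $L\subset B$ with $[L]=0$ in $H^2(B;\F_2)$, and a holomorphic family of smooth closed curves over a disk, such that the curves stay a positive distance from $L$ and cover a non-empty open set.
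\end{lemma}
\begin{proof}
\textbf{Step 1. The ball quotient.}
The quintic del Pezzo surface $\overline{\mathcal M}_{0,5}$ has ten boundary curves $D_{ij}$. Two of them meet exactly when their index pairs are disjoint, and $\sum D_{ij}=-2K$, where $K$ now denotes the canonical class. The group $A=H_1(\mathcal M_{0,5};\Z/5)$ is generated by the meridians $\gamma_{ij}$, with the relations $\sum_{j\neq i}\gamma_{ij}=0$. Define a surjection $A\to G=(\Z/5)^2$, $\gamma_{ij}\mapsto g_{ij}$, by
\[
\begin{array}{lllll}
g_{12}=(0,1),&g_{13}=(1,0),&g_{14}=(4,1),&g_{15}=(0,3),&g_{23}=(1,0),\\
g_{24}=(3,2),&g_{25}=(1,2),&g_{34}=(1,1),&g_{35}=(2,4),&g_{45}=(2,1).
\end{array}
\]
Vectors with disjoint index pairs are linearly independent. So the associated branched $G$-cover $B_0\to\overline{\mathcal M}_{0,5}$ is smooth, and the branched $A$-cover $S$ is unramified over $B_0$. The canonical class of $B_0$ is the pullback of $-\frac35K$, so it is ample, and
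\[c_1^2=25\cdot\tfrac9{25}\cdot5=45,\qquad c_2=25\cdot2-5\cdot10+15=15.\]
By Yau's theorem \cite{Yau}, $B_0$ is a ball quotient.

\textbf{Step 2. All of $H^2(B_0;\F_2)$ dies in a finite cover.}
We may extend scalars to $\F=\F_{16}$, and treat the eigenspace of each character $\chi:G\to\F^\times$ separately. Forgetting the $m$-th marked point gives a map $\overline{\mathcal M}_{0,5}\to\overline{\mathcal M}_{0,4}$. It lifts to a map $\pi_m:S\to C$, where $C$ is the Fermat quintic, the cover of $\overline{\mathcal M}_{0,4}$ with group $H_1(\mathcal M_{0,4};\Z/5)$.

Let $A_m$ be the kernel of $A\to H_1(\mathcal M_{0,4};\Z/5)$. It is generated by loops in a general fibre of the forgetful map, so the fibres of $\pi_m$ are connected, and $A_m$ acts on each of them. The critical points of $\pi_m$ lie over the three points $D_{ij}\cap D_{kl}$ with $m\notin\{i,j,k,l\}$, which lie in different fibres. Near such a critical point, $\pi_m(x,y)=xy$, and $\gamma_{ij}-\gamma_{kl}\in A_m$ acts by $(x,y)\mapsto(\xi x,\xi^{-1}y)$ with $\xi^5=1$.

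Suppose that $\chi\neq1$. Up to sign, the three differences $g_{ij}-g_{kl}$ are
\[
\begin{array}{c|c|c}
m&\text{differences}&\text{slopes}\\\hline
5&(4,0),\ (3,3),\ (3,1)&0,\ 1,\ 2\\
4&(3,2),\ (0,3),\ (1,2)&4,\ \infty,\ 2\\
3&(3,0),\ (3,4),\ (3,4)&0,\ 3,\ 3
\end{array}
\]
No slope occurs in all three rows. So we can choose $m$ such that none of the three differences lies in the line $\ker\chi$.

The element $\gamma_{ij}-\gamma_{kl}$ fixes each node of the corresponding singular fibres and rotates its Milnor annulus. It thus acts trivially on the vanishing cohomology, which therefore has no $\chi|_{A_m}$-eigenspace. Hence the $\chi|_{A_m}$-part of $R^j\pi_{m*}\F$ is a local system on all of $C$. It vanishes for $j=0,2$, since $A_m$ acts trivially on $H^0$ and $H^2$ of a smooth fibre. By the Leray spectral sequence, the $\chi|_{A_m}$-part of $H^2(S;\F)$ is $H^1(C;V)$ for a finite local system $V$, compatibly with unramified base change. A class in $H^1(C;V)$ is a finite torsor, so it dies on a finite cover of $C$. This deals with the $\chi$-eigenspace.

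If $\chi=1$, the eigenspace is pulled back from $H^2(\overline{\mathcal M}_{0,5};\Z)\otimes\F$. The five fibre classes of the forgetful maps have square $0$ and pairwise products $1$. Their Gram determinant is $4$, so they span a sublattice of index two. On $S$, each of them is pulled back from $C$, so they all become divisible by $4$ on a finite cover. On that cover, any $x\in H^2(\overline{\mathcal M}_{0,5};\Z)$ satisfies $2x=4y$ for some integral class $y$. The torsion class $x-2y$ dies on a further finite cover, where $x$ is even.

\textbf{Step 3. The surface and the curves.}
Complex conjugation acts on $A$ by $-1$ and has fixed points in $\mathcal M_{0,5}$. So it lifts to an antiholomorphic involution of $B_0$ with non-empty fixed set $L_0$. This involution is an isometry, so $L_0$ is a totally real totally geodesic surface. Let $B\to B_0$ be the cover from Step 2, and let $L$ be the preimage of $L_0$.

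A real basis of pluricanonical forms embeds $B_0$ in a projective space so that $L_0$ consists of real points. Quadrics close to $\{\sum x_i^2=0\}$ stay away from the real points. By Bertini's theorem, a small disk in a general pencil of such quadrics cuts out a non-constant family of smooth curves on $B_0$. We take their preimages in $B$.
\end{proof}

The Gysin sequence $H^1(B\setminus L;\F_2)\to H^0(L;\F_2)\to H^2(B;\F_2)$ now gives a class that is non-zero on every meridian of $L$. It defines a double cover $p:M\to B$ branched along $L$, where $M$ is a closed connected smooth $4$-manifold.

\subsection{The metric}
Normalize the curvature of $B$ to lie in $[-4,-1]$, and let $s$ be the distance to $L$, pulled back to $M$. Warped metrics around $L$ were studied by Minemyer \cite{Minemyer}, who constructed complete negatively curved metrics on $B\setminus L$. We need control of $\KC$, and we must leave the metric unchanged outside an arbitrarily thin tube.

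\begin{proposition}\label{prop:metric}
For all small $\varepsilon>0$, there is a smooth metric on $M$ that equals the pullback of the metric of $B$ on $\{s\geq\varepsilon\}$, and has negative Hermitian sectional curvature on $\{s<\varepsilon\}$.
\end{proposition}
\begin{proof}
\textbf{Step 1. Curvature formulas.}
The complex structure identifies the unit normal bundle of $L$ with its unit tangent bundle. Take the standard local frame of the latter, with $X_1$ vertical and $X_3$ the geodesic flow, so that
\[[X_2,X_3]=-X_1,\qquad[X_3,X_1]=X_2,\qquad[X_1,X_2]=X_3.\]
The dual forms $\theta_i$ are globally defined up to sign. Consider a metric $dr^2+\sum a_i(r)^2\theta_i^2$, with orthonormal frame $e_0=\partial_r$, $e_i=X_i/a_i$. Put
\[\lambda_1=-\frac{a_1}{a_2a_3},\quad\lambda_2=\frac{a_2}{a_1a_3},\quad\lambda_3=\frac{a_3}{a_1a_2},\quad\mu_i=\frac{\lambda_1+\lambda_2+\lambda_3}2-\lambda_i,\quad\kappa_i=\frac{a_i'}{a_i}.\]
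Let $(i,j,k)$ denote a cyclic permutation of $(1,2,3)$. On the level sets of $r$ we have $\nabla_{e_i}e_j=\mu_ie_k$ and $\nabla_{e_i}e_k=-\mu_ie_j$.

Changing the signs of two of the $X_i$ is induced by local isometries. So the curvature operator preserves each plane $\mathrm{span}(e_0\wedge e_i,e_j\wedge e_k)$. By the Riccati, Gauss and Codazzi equations, its negative has diagonal entries $P_i,Q_i$ and off-diagonal entry $\pm C_i$ on this plane, where
\begin{equation}\label{eq:curv}
\begin{gathered}
P_i=a_i''/a_i,\qquad Q_i=\kappa_j\kappa_k+\mu_j\mu_k-\mu_i(\mu_j+\mu_k),\\
C_i=\mu_j(\kappa_k-\kappa_i)+\mu_k(\kappa_j-\kappa_i).
\end{gathered}
\end{equation}
The complex hyperbolic metric has $r=s$ and $(a_1,a_2,a_3)=(\sinh s,\cosh s,\cosh2s)$. For it, $P=Q=(1,1,4)$ and $C=(1,1,-2)$.

\begin{claim}\label{cl:crit}
Suppose that all $P_i,Q_i$ are positive, and set $\Delta_i=\sqrt{P_iQ_i}-|C_i|$. If $\Delta_i+\Delta_j>0$ for all $i\neq j$, then the Hermitian sectional curvature is negative.
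\end{claim}
\begin{proof}
Write $v\wedge w=\sum(x_i\,e_0\wedge e_i+y_i\,e_j\wedge e_k)\neq0$. The Pl\"ucker relation $\sum x_iy_i=0$ shows that the numbers $t_i=|x_iy_i|$ satisfy the triangle inequalities. We have
\[-\KC(v,w)\geq\sum\big(P_i|x_i|^2+Q_i|y_i|^2-2|C_i|t_i\big).\]
This is positive if all $t_i$ vanish. Otherwise it is at least
\[2\sum\Delta_it_i=\sum(\Delta_i+\Delta_j)(t_i+t_j-t_k)>0.\qedhere\]
\end{proof}

\textbf{Step 2. The warping functions.}
Let $\tau=\log(s/\varepsilon)$, and denote $d/d\tau$ by a dot. Fix a small $\delta>0$. Choose a large $T$ and smooth functions $\beta(\tau)$, $u(\tau)$ as follows.
\begin{enumerate}
\item $1\leq\beta\leq2$ and $|\dot\beta|,|\ddot\beta|\leq\delta$. Also $\beta=2$ for $\tau\leq-T$, and $\beta=1$ for $\tau\geq-1$.
\item $u$ is non-decreasing, with $u=\frac12$ for $\tau\leq-T-1$ and $u=1$ for $\tau\geq0$. On $[-T,0)$ we have $1-\delta\leq u<1$ and $\dot u\geq c(1-u)$, for some $c>0$.
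\end{enumerate}
For the last condition, one can take $1-u$ proportional to $e^{1/\tau}$ on $[-T,0)$. These choices do not depend on $\varepsilon$. The new metric is given by
\[dr=ds/u,\qquad(a_1,a_2,a_3)=(\sinh s,\cosh\beta s,\cosh2s).\]
It is unchanged for $s\geq\varepsilon$. Near $s=0$ we can take $r=2s$, and the metric is
\[dr^2+\big(2\sinh\tfrac r2\big)^2\big(\tfrac12\theta_1\big)^2+\cosh^2r\,(\theta_2^2+\theta_3^2).\]
This extends smoothly over $p^{-1}(L)$, since $\frac12\theta_1$ has period $2\pi$ on the meridians in $M$.

\textbf{Step 3. Estimates.}
On $0<s<\varepsilon$, write $\approx$ and $\gtrsim$ for relations that hold up to an additive error $O(\delta+\varepsilon^2)$, with absolute constants. Taylor expansion gives
\[s\mu_1\approx1,\quad\frac{\mu_2}s\approx\frac{3-\beta^2}2,\quad\frac{\mu_3}s\approx\frac{\beta^2-5}2,\quad s\kappa_1\approx u,\quad\frac{\kappa_2}s\approx u\beta^2,\quad\frac{\kappa_3}s\approx4u.\]
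Hence by \eqref{eq:curv},
\[Q\approx\big(1,\ 4u^2+\beta^2-4,\ u^2\beta^2+4-\beta^2\big),\qquad C\approx u\Big(1,\ \frac{3-\beta^2}2,\ \frac{\beta^2-5}2\Big).\]
Moreover $a_i''=u^2\partial_s^2a_i+(u\dot u/s)\,\partial_sa_i$, and the second term is non-negative. So
\[P_1\geq u^2(1+\dot u/\varepsilon^2),\qquad P_2\gtrsim u^2\beta^2,\qquad P_3\geq4u^2.\]
At every point, either $\beta=2$ or $u\approx1$. So all $P_i,Q_i$ are positive, and $\Delta_1\gtrsim0$. We check Claim \ref{cl:crit}, taking first $\delta$ and then $\varepsilon$ small.

For $\tau\leq-T$, we have $\beta=2$ and $\Delta_2,\Delta_3\gtrsim4u^2-\frac u2\geq\frac34$. So the claim applies. The bounds are uniform as $s\to0$, so negativity also holds along $p^{-1}(L)$.

For $-T\leq\tau<0$, we have $u\approx1$. Therefore
\[\Delta_2\gtrsim\beta^2-\tfrac12|3-\beta^2|\geq0,\qquad\Delta_3\gtrsim4-\tfrac12(5-\beta^2)\geq2,\]
and it remains to show that $\Delta_1+\Delta_2>0$. On $[-T,-1]$ the function $\dot u$ has a positive lower bound, so $\Delta_1\to\infty$ uniformly as $\varepsilon\to0$.

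On $[-1,0)$ we have $\beta=1$, and we use exact values. Compared with the complex hyperbolic metric, the $\mu_i$ are the same and the $\kappa_i$ are multiplied by $u$. So $C_1=C_2=u$, and
\[Q_1=1-2(1-u^2)\tanh s\tanh2s,\qquad Q_2=1-2(1-u^2)\coth s\tanh2s.\]
With $v=1-u\in(0,\delta]$, both are at least $1-8v$. Also $P_2\geq u^2$, and $P_1\geq u^2(1+100v)$ once $\varepsilon^2\leq c/100$. Thus
\[\Delta_1+\Delta_2\geq u\Big(\sqrt{1-8v}\,\big(1+\sqrt{1+100v}\big)-2\Big)=u\big(42v+O(v^2)\big)>0.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
Choose $\varepsilon$ smaller than the distance from $L$ to the curves of Lemma \ref{lm:locus}. The complex hyperbolic metric has $K<0$ and $\KC\leq0$, so the metric of Proposition \ref{prop:metric} has property (1).

Lift the curves to $M$ and take a connected component of the resulting family. We get a family of closed Riemann surfaces $X_t$, of some genus $g\geq2$, mapped holomorphically to the K\"ahler region $\{s>\varepsilon\}$. These maps are harmonic, and they lie in one class $\psi$. Their energy is the integral of the pulled back K\"ahler form of $B$. It is therefore a positive constant, and $\psi$ is not homotopic into a curve.

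The images vary with $t$. By uniqueness of harmonic maps, the classifying map to $\Teich_g$ is non-constant. So it embeds some smaller disk, whose image we call $\cS$. The curves parameterized by $\cS$ still cover a non-empty open subset of $M$.

Suppose that $\theta:Z\to M$ exists as in (2). Resolve the irreducible components of $Z$, of its singular locus, of the singular locus of that, and so on. This gives finitely many connected projective manifolds over $Z$, such that every holomorphic map $X_t\to Z$ lifts to one of them. On each of them, replace the map to $M$ by a homotopic harmonic map $H$, using the Eells--Sampson theorem. Sampson's theorem \cite{Sampson86} says that $H$ is pluriharmonic, and that $\KC$ vanishes on the image of $\partial H$. The composition of $H$ with a lift of $X_t$ is therefore the harmonic map in the class $\psi$.

It follows that the images of these finitely many maps cover a non-empty open set. By Sard's theorem, one of them, $H:Z'\to M$, has real rank four somewhere. At such a point $\partial H$ has rank at least two. The $2\times2$ minors of $\partial H$ are holomorphic along each complex line in a chart. So if they all vanished on an open set, they would vanish on $Z'$. Hence $\partial H$ has rank at least two on a dense set. This set cannot meet $H^{-1}(\{s<\varepsilon\})$, because $\KC$ is negative on $\{s<\varepsilon\}$. Thus
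\[H(Z')\subset\{s\geq\varepsilon\}.\]

On this closed set, the metric agrees with the pullback metric to all orders. So $p\circ H:Z'\to B$ is harmonic. By Siu's theorem \cite{Siu}, a harmonic map from a compact K\"ahler manifold to a complex hyperbolic manifold that has real rank at least four somewhere is holomorphic or antiholomorphic. The image of $p\circ H$ is then a closed analytic subset of $B$ with non-empty interior, so it is all of $B$. But it misses $L$. This contradiction proves (2). \qed

\end{document}
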